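\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[square]{natbib}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lft}{\mathsf{L}}
\newcommand{\Rgt}{\mathsf{R}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Ber}{\mathrm{Ber}}

\title{Percolation before explosion in the abelian sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\citet*{FMR} asked whether an abelian sandpile with i.i.d.\ heights can stabilize even though its toppled sites contain an infinite cluster. We prove that this happens on $\Z^d$ for every $d\geq2$, for an explicit class of laws on the nonnegative integers. For several one-parameter families, the percolation threshold therefore lies strictly below the explosion threshold. In the plane, the proof needs the site percolation threshold of the square lattice to be less than $2/3$. We obtain this bound by comparing pivotal vertices on the centered square lattice, without computer assistance.

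We also show that arbitrarily high level sets of the odometer percolate before explosion for two variants of Poisson heights: over a deep negative background in every $d\geq2$, and arriving in large batches in high dimensions. The unmodified Poisson family remains open.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}\label{sec:intro}

In the \textbf{abelian sandpile} of \citet*{BTW} and \citet*{Dhar}, each site $x\in\Z^d$ begins with an integer \textbf{height} $\sigma(x)$, thought of as a number of grains. A site that holds at least $2d$ grains \textbf{topples} by giving one grain to each neighbor. Let all such sites topple together, and let $u_t(x)$ count the topplings at $x$ in the first $t$ rounds. Thus $u_0\equiv0$ and
\begin{equation}\label{eq:recursion}
    \sigma_t\coloneqq\sigma+\Delta u_t\, ,\qquad
    u_{t+1}(x)=u_t(x)+\one_{\{\sigma_t(x)\geq2d\}}\, .
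\end{equation}
The increasing limit $u\coloneqq\lim_t u_t$ is the \textbf{odometer}. The sandpile \textbf{stabilizes} if $u$ is finite everywhere. Otherwise $u$ is infinite everywhere and the sandpile \textbf{explodes}. Other legal toppling orders lead to the same outcome \citep[Theorem~2.8]{FMR}.

We take the heights to be i.i.d.\ and study the \textbf{toppled set}
\[
    \mathcal T\coloneqq\{x\in\Z^d:u(x)>0\}\, .
\]
\citet*{FMR} proved that the clusters of $\mathcal T$ are finite at low density, whereas $\mathcal T=\Z^d$ when the sandpile explodes. They asked whether there is anything in between: a stabilizable i.i.d.\ law for which $\mathcal T$ has an infinite cluster. \citet*{BP} recently answered the analogous question for the divisible sandpile, and they single out the original question as the main problem left open by their work. We answer the original question.

\subsection{Main results}\label{ssec:results}

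Let $p_c(\Z^d)$ be the critical probability of Bernoulli site percolation on $\Z^d$. We say that a random set \textbf{percolates} if it almost surely has an infinite nearest-neighbor component.

\begin{theorem}[Percolation without explosion]\label{thm:main}
For every $d\geq2$ there is a law on $\{0,2d-1,2d\}$ for which the sandpile stabilizes almost surely and $\mathcal T$ percolates. One may give the three heights the probabilities
\[
    (0.335,\ 0.664,\ 0.001)\quad\text{if }d=2\, ,
    \qquad
    (\tfrac12,\ \tfrac14,\ \tfrac14)\quad\text{if }d\geq3\, .
\]
More generally, the conclusion holds for every integrable law such that
\begin{equation}\label{eq:main-hyp}
    \E\sigma(0)<d\, ,\qquad
    \P(\sigma(0)\geq2d-1)>p_c(\Z^d)\, ,\qquad
    \P(\sigma(0)\geq2d)>0\, .
\end{equation}
\end{theorem}

For nonnegative heights, the conditions \eqref{eq:main-hyp} can be met exactly when $p_c(\Z^d)<d/(2d-1)$. For $d\geq3$ this is known, and in those dimensions Theorem~\ref{thm:main} is a short combination of classical facts. For $d=2$ the requirement is $p_c(\Z^2)<2/3$. The best published bound that we know is $p_c(\Z^2)\leq0.666894$, from the computer-assisted work of \citet*{WO}, and it just misses. Most of this paper is devoted to the missing inequality.

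\begin{theorem}[The planar input]\label{thm:planar}
We have $p_c(\Z^2)<0.664$.
\end{theorem}

For a stochastically increasing family of laws, the \textbf{percolation threshold} is the infimum of the parameters at which $\mathcal T$ percolates. The \textbf{explosion threshold} is the supremum of the parameters at which the sandpile stabilizes. \citet*{PS} expect the first to be strictly smaller than the second for a wide range of families. We confirm this in the following cases; the first is one of the two examples in their paper.

\begin{corollary}[Distinct thresholds]\label{cor:families}
In each of the following cases the sandpile stabilizes almost surely and $\mathcal T$ percolates. In particular, each family has a percolation threshold strictly below its explosion threshold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $d\geq3$, the heights have law $2d\cdot\Ber(p)$, and $p_c(\Z^d)<p<1/2$.
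\item $d=2$, each height is an independent sum $3\cdot\Ber(p)+\Pois(p/500)$, and $0.664\leq p\leq0.666$.
\item $d$ is sufficiently large, the heights are geometric on $\{0,1,\ldots\}$ with mean $\rho$, and $d-1\leq\rho<d$.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:main} finds an infinite set of sites that topple once. Our last result finds infinite sets of sites that topple as often as we like. Let $\eta_d$ be the critical value of the intensity times the volume of one ball, for percolation of equal balls centered at a Poisson process in $\R^d$.

\begin{theorem}[Percolation of high level sets]\phantomsection\label{thm:levels}
\begin{enumerate}[label=\textup{(\roman*)}]
\item \underline{\textup{Large variance.}} Let $d\geq2$, $\theta>0$, and $K<\infty$. There are $c>0$ and $v_0<\infty$, depending only on $d,\theta,K$, with the following property. If the heights are integers, possibly negative, whose mean $\rho$ and variance $v$ satisfy
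\[
    v\geq v_0\, ,\qquad -c\sqrt v\leq\rho<d\, ,\qquad
    \E e^{\theta|\sigma(0)-\rho|/\sqrt v}\leq K\, ,
\]
then the sandpile stabilizes almost surely and $\{u\geq c\sqrt v\}$ percolates.
\item \underline{\textup{Large batches.}} Let $d\geq3$ and $(2d-1)\eta_d<\rho<d$. There is $c>0$ such that, for all large integers $M$, the sandpile with heights $M\cdot\Pois(\rho/M)$ stabilizes almost surely and $\{u\geq cM^{2/d}\}$ percolates.
\end{enumerate}
\end{theorem}

Part~(i) applies to the heights $\Pois(\rho+h)-h$, for all $\rho\in[0,d)$, once the integer $h$ is large. Indeed, the bound $e^x-1-x\leq x^2$ on $[-1,1]$ lets us take $\theta=1$ and $K=2e$. In part~(ii), \citet*{Penrose} proved that $2^d\eta_d\to1$. The range of $\rho$ is therefore nonempty for all large $d$, and it contains means that are exponentially small in $d$.

\begin{remark*}[What is not proved]
None of these results covers the heights $\Pois(\rho)$. They also do not describe the sandpile near its explosion threshold, since every stabilizable law in this paper has mean less than $d$. See Subsection~\ref{ssec:open}.
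\end{remark*}

\subsection{Overview of the proofs}\label{ssec:overview}

Two facts about toppling are proved in Section~\ref{sec:prelim}. Mean less than $d$ forces stabilization (Lemma~\ref{lem:stabilize}). A single toppling spreads through a whole cluster of sites of height at least $2d-1$ (Lemma~\ref{lem:clusters}). These facts reduce the first two sandpile results to Theorem~\ref{thm:planar}.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:families} assuming Theorem~\ref{thm:planar}]
Suppose that \eqref{eq:main-hyp} holds. The sandpile stabilizes by Lemma~\ref{lem:stabilize}. The set $F\coloneqq\{\sigma\geq2d-1\}$ is a supercritical site percolation. Given $F$, the heights on $F$ are independent, and each is at least $2d$ with the same positive probability. Hence every infinite component of $F$ almost surely contains such a site, and then it lies in $\mathcal T$ by Lemma~\ref{lem:clusters}.

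It remains to check \eqref{eq:main-hyp} in the examples. The planar law in Theorem~\ref{thm:main} has mean $1.996$ and $\P(\sigma(0)\geq3)=0.665$. For $d\geq3$, the law has mean $d-1/4$, and $p_c(\Z^d)\leq p_c(\Z^3)<1/2$ by \citet*{CR}. The same inequality gives part~(i) of the corollary. In part~(ii), the mean is $3.002\,p<2$ and $\P(\sigma(0)\geq3)\geq p$. In part~(iii),
\[
    \P(\sigma(0)\geq2d-1)\geq(1-1/d)^{2d-1}\longrightarrow e^{-2}\, ,
\]
while $p_c(\Z^d)\to0$ by \citet*{Kesten90}.
\end{proof}

\smallskip
\noindent\underline{\textbf{\textup{Dimension two.}}}

Put a new vertex at the center of each face of $\Z^2$. Open the old vertices with probability $s$ and the new ones with probability $q$. At $s=q=1/2$ the model is self-dual, so a square is crossed with probability $1/2$. We lower $q$ to zero while raising $s$ fast enough that the crossing probability does not fall. By Russo's formula, this works with $s$ ending below $2/3$ if, roughly, there are more than three pivotal old vertices for each pivotal center.

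Each pivotal center makes two of its corners pivotal. The loss in this count comes from corners that are shared by two pivotal centers. Lemma~\ref{lem:two-faces} limits the loss. By changing the state of one neighbor, we turn a shared corner into a corner that is not shared, and planarity shows that this operation can be undone in only one way. Applying the lemma to both the open and the closed vertices gives just enough.

\smallskip
\noindent\underline{\textbf{\textup{High level sets.}}}

A finite odometer is a nonnegative supersolution for a divisible sandpile in which each site holds $2d-1$ units of mass. We can only guarantee stabilization for mean below $d$, so this comparison loses the difference between $d$ and $2d-1$. When the variance is large, that difference is negligible and the level-set theorem of \citet{BP} applies. When grains arrive in large batches, the comparison gives a ball around each batch, and in high dimensions these balls percolate with room to spare.

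\subsection{Open questions}\label{ssec:open}

The most natural family is out of reach of our arguments. For instance, Poisson heights of mean two have $\P(\sigma(0)\geq3)\approx0.32$, far below $p_c(\Z^2)$.

\begin{problem}[Poisson heights]
For which $d\geq2$ is there a mean $\rho$ such that the sandpile with heights $\Pois(\rho)$ stabilizes and $\mathcal T$ percolates?
\end{problem}

In the plane, Theorem~\ref{thm:levels} needs negative heights.

\begin{problem}[High levels in the plane]
Given $k\geq2$, is there a stabilizable i.i.d.\ law on the nonnegative integers for which $\{u\geq k\}$ percolates in $\Z^2$?
\end{problem}

\subsection{Related work}\label{ssec:related}

\subsubsection{Stabilizability}

Stationary ergodic nonnegative heights stabilize when their mean is less than $d$ and explode when it exceeds $2d-1$; see \citet*{FR} and \citet*[Theorem~3.1]{FMR}. Lemma~\ref{lem:stabilize} is the first of these statements, reproved so as to allow negative heights. Between the two bounds, the mean does not determine the outcome. \citet*{FLP} gave striking examples, built from the way topplings travel along sites of height $2d-1$, and Lemma~\ref{lem:clusters} uses the same familiar mechanism. Sandpiles started from a deep negative background were studied by \citet*{Levine}.

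\subsubsection{Sandpile percolation}

Besides posing the question, \citet{FMR} proved exponential tails for toppled clusters at low density. \citet{PS} proved that the infinite toppled cluster is unique above the percolation threshold, leaving open whether it can appear before explosion. For the divisible sandpile, \citet{BP} proved percolation below the critical density under uniform variance and exponential-moment bounds. Theorem~\ref{thm:levels}(i) is a direct consequence of their Theorem~1.2, and its proof borrows their way of trading a loss in mean for a loss in level. The barrier in the proof of Theorem~\ref{thm:levels}(ii) is the one that \citet*{LP} used for the single-source sandpile.

\subsubsection{Site percolation on the square lattice}

Simulations place $p_c(\Z^2)$ near $0.5927$. The upper bounds $0.679492$ of \citet*{Wierman} and $0.666894$ of \citet{WO} come from the substitution method, which compares the connection laws of two finite pieces of lattice. Comparing pivotal probabilities for two parameters goes back to \citet*{AG}. \citet*{CS} made such comparisons quantitative for mixed site and bond percolation, and \citet*{GL} used vertices placed in faces to prove strict inequalities for matching lattices. We combine these ideas; the additional ingredient is Lemma~\ref{lem:two-faces}.

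\subsection{Notation and conventions}\label{ssec:notation}

\begin{itemize}
\item For $x,y\in\Z^d$, the relation $x\sim y$ means $|x-y|=1$, where $|\cdot|$ is the Euclidean norm. We set
\[
    Pf(x)\coloneqq\frac1{2d}\sum_{y\sim x}f(y)\, ,\qquad \Delta f\coloneqq2d(Pf-f)\, .
\]
\item $B(y,r)$ is the set of lattice points at distance less than $r$ from $y$. Its outer vertex boundary is $\partial B(y,r)$.
\item We write $a_+\coloneqq\max\{a,0\}$ and $a_-\coloneqq\max\{-a,0\}$.
\item A vertex is \textbf{pivotal} for an event if changing its state changes whether the event occurs.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Stabilization}

If $u(x)=\infty$, then each neighbor of $x$ receives infinitely many grains and so topples infinitely often. Thus $u$ is either finite everywhere or infinite everywhere. In the first case $\sigma_t(x)$ is eventually constant and less than $2d$, so
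\begin{equation}\label{eq:supersolution}
    u\geq0\qquad\text{and}\qquad\Delta u\leq2d-1-\sigma\, .
\end{equation}

\begin{lemma}\label{lem:stabilize}
If the heights are i.i.d.\ integrable integers with $\E\sigma(0)<d$, then the sandpile stabilizes almost surely.
\end{lemma}

\begin{proof}
Suppose not. By ergodicity, $u\equiv\infty$ almost surely. Fix $t\geq1$ and let $\mathcal T_t\coloneqq\{u_t>0\}$. For $x\in\mathcal T_t$, let $\lambda(x)$ be the last round before $t$ in which $x$ topples. That toppling leaves a nonnegative number of grains at $x$, and $x$ keeps every grain that it receives in that round or later. Hence
\[
    \sigma_t(x)\geq\#\{y\sim x:y\in\mathcal T_t,\ \lambda(y)\geq\lambda(x)\}\, .
\]
Every edge with both endpoints in $\mathcal T_t$ is counted by at least one of them. For $x\notin\mathcal T_t$ we have $\sigma_t(x)\geq\sigma(x)$. Translation invariance now gives
\[
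    \E\sigma_t(0)\geq\sum_{i=1}^d\P(0\in\mathcal T_t,\ e_i\in\mathcal T_t)
    -\E\bigl[\sigma(0)_-\one_{\{0\notin\mathcal T_t\}}\bigr]\, .
\]
The left side equals $\E\sigma(0)$, because $u_t$ is bounded and stationary. The right side tends to $d$ as $t\to\infty$, a contradiction.
\end{proof}

\subsection{Clusters of high sites}

\begin{lemma}\label{lem:clusters}
If a component of $\{\sigma\geq2d-1\}$ contains a site of height at least $2d$, then it is contained in $\mathcal T$.
\end{lemma}

\begin{proof}
A site of height at least $2d$ topples in round zero. Suppose that $x$ topples in round $t$, and let $y\sim x$ have $\sigma(y)\geq2d-1$. If $y$ has not toppled by the end of that round, then $\sigma_{t+1}(y)\geq\sigma(y)+1\geq2d$, so $y$ topples in the next round. Induction along paths in the component finishes the proof.
\end{proof}

\section{Dimension two}\label{sec:planar}

This section proves Theorem~\ref{thm:planar}. We state the differential inequality in Subsection~\ref{ssec:model}, prove it in Subsections~\ref{ssec:counting} and~\ref{ssec:shared}, and integrate it in Subsection~\ref{ssec:integrate}.

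\subsection{The centered square lattice}\label{ssec:model}

Fix $n\geq1$. The graph $G_n$ has two kinds of vertices: the \textbf{sites} of $\{0,\ldots,n\}^2$, and the \textbf{centers} of the $n^2$ unit faces. Sites at distance one are adjacent, and each center is adjacent to the four corners of its face. Under $\P_{s,q}$, sites are open with probability $s$ and centers with probability $q$, all independently.

Outside the square, add a vertex $\Lft$ adjacent to the left column and a vertex $\Rgt$ adjacent to the right column. Both are always open, and the enlarged graph is planar. Let $\mathcal C$ be the event that an open path joins $\Lft$ to $\Rgt$, and put
\[
    \Theta_n(s,q)\coloneqq\P_{s,q}(\mathcal C)\, .
\]
By Russo's formula, $\partial_s\Theta_n$ is the expected number of pivotal sites and $\partial_q\Theta_n$ is the expected number of pivotal centers.

Since $G_n$ triangulates the square, $\mathcal C$ fails if and only if a closed path in $G_n$ joins the top row to the bottom row; see \citet[Chapter~2]{Kesten82}. Define the \textbf{dual configuration} by rotating through a right angle and exchanging open and closed. This map carries $\P_{s,q}$ to $\P_{1-s,1-q}$, exchanges $\mathcal C$ with its complement, and preserves pivotality. In particular,
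\begin{equation}\label{eq:self-dual}
    \Theta_n(1/2,1/2)=1/2\, .
\end{equation}

\begin{proposition}[Sites against centers]\label{prop:differential}
For every $n\geq1$, $0<s<1$, and $0<q\leq1/2$, we have $\partial_s\Theta_n\geq\Lambda(s,q)\,\partial_q\Theta_n$, where
\begin{equation}\label{eq:Lambda}
    \Lambda(s,q)\coloneqq\frac{2(1-q)(1-sq)}{(1-s)(1+s-2sq)}+\frac{q(1+s)}s\, .
\end{equation}
\end{proposition}

\subsection{Counting pivotal centers}\label{ssec:counting}

When $\mathcal C$ fails, an open site has \textbf{label} $\Lft$ or $\Rgt$ if an open path joins it to that vertex. Other sites have no label. A face containing a site $v$ has two \textbf{near corners}, which are adjacent to $v$, and one \textbf{far corner}.

Fix $v$ and close it. We call a face at $v$ \textbf{split} if $\mathcal C$ fails and the two near corners of the face carry the two different labels. Let $N(v)$ be the number of split faces at $v$. It does not depend on the original state of $v$. Let $N^*(v)$ be the same quantity in the dual configuration, at the image of $v$.

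The center and the far corner of a split face are adjacent to both near corners, so they are closed. Opening the center creates a crossing, so the center is pivotal. Conversely, suppose that a center is closed and pivotal. Then $\mathcal C$ fails and two corners of its face carry different labels. These two corners cannot be adjacent, so they are diagonally opposite, and the other two corners are closed. The face is split at each of those two closed corners.

Thus $N(v)$ counts the faces at $v$ whose center is closed and pivotal when $v$ is closed. Dually, $N^*(v)$ counts the faces at $v$ whose center is open and pivotal when $v$ is open. The near corners of a face counted by $N^*(v)$ are closed.

\begin{lemma}\label{lem:counting}
With sums over all sites $v$,
\begin{equation}\label{eq:count-centers}
    \sum_v\E N(v)=\frac{2(1-q)}{1-s}\,\partial_q\Theta_n\, ,
    \qquad
    \sum_v\E N^*(v)=\frac{2q}s\,\partial_q\Theta_n\, ,
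\end{equation}
and
\begin{equation}\label{eq:count-sites}
    \partial_s\Theta_n\geq\sum_v\Bigl(\P(N(v)\geq1)+\P(N^*(v)\geq1)\Bigr)\, .
\end{equation}
\end{lemma}

\begin{proof}
A closed pivotal center has exactly two closed corners. Hence the sum of $N(v)$ over closed sites is twice the number of closed pivotal centers. The variable $N(v)$ is independent of the state of $v$, and whether a center is pivotal is independent of the state of that center. Taking expectations gives the first identity in \eqref{eq:count-centers}. The second is its dual.

If $N(v)\geq1$, then $\mathcal C$ fails when $v$ is closed, and $v$ has neighbors $x$ and $y$ labeled $\Lft$ and $\Rgt$. So $v$ is pivotal. By duality, $v$ is also pivotal if $N^*(v)\geq1$. To prove \eqref{eq:count-sites}, it remains to show that the two events are disjoint.

Suppose that both occur. Choose self-avoiding open paths from $\Lft$ to $x$ and from $y$ to $\Rgt$ that avoid $v$. Let $f$ be the center of a face counted by $N^*(v)$. The near corners of that face are closed, so $f$ has at most one open neighbor other than $v$. Neither path can therefore pass through $f$. When $v$ is open, the two paths and $v$ form a crossing that avoids $f$. This contradicts the pivotality of $f$.
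\end{proof}

\subsection{Sites with two split faces}\label{ssec:shared}

To combine \eqref{eq:count-centers} with \eqref{eq:count-sites}, we must bound $\E N(v)$ in terms of $\P(N(v)\geq1)$. We use planarity in the following form.
\begin{enumerate}[label=\textup{(P)}]
\item Let $A$ and $B$ be disjoint connected sets of vertices that avoid $v$. Then the four sites adjacent to $v$, read in cyclic order, cannot lie alternately in $A$ and $B$.
\end{enumerate}
Indeed, a path in $A$ between two opposite neighbors, completed through $v$, would be a closed curve separating the other two neighbors.

\begin{lemma}\label{lem:two-faces}
For every site $v$ and all $s,q\in(0,1)$, we have $N(v)\leq2$ and
\[
    \P(N(v)=1)\geq\kappa(s,q)\,\P(N(v)=2)\, ,
    \qquad
    \kappa(s,q)\coloneqq\frac{1-s}s\min\Bigl\{2,\frac1{1-q}\Bigr\}\, .
\]
\end{lemma}

\begin{proof}
Keep $v$ closed throughout, and regard configurations as configurations on the other vertices. Three split faces would force the labels around $v$ to alternate, so $N(v)\leq2$ by~(P).

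We assign to each configuration $\omega$ with $N(v)=2$ two \emph{outputs} with $N(v)=1$, whose total probability is at least $\kappa(s,q)\P(\omega)$. We then show that an output determines $\omega$. Summing over $\omega$ proves the lemma.

\smallskip
\noindent\emph{Step 1.} We construct the outputs. Call two sites adjacent to $v$ \emph{twins} if they have the same label and are near corners of different split faces. There are two cases.
\begin{itemize}
\item \emph{Opposite case.} The split faces have no near corner in common. By~(P), the labels around $v$ are $\Lft,\Lft,\Rgt,\Rgt$ in cyclic order. There are two pairs of twins, and twins are consecutive around $v$.
\item \emph{Adjacent case.} The split faces share a near corner $m$. Their other near corners lie opposite each other across $v$ and form the only pair of twins.
\end{itemize}
In both cases, each twin belongs to exactly one split face.

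Take a pair of twins. Measure distances in the open subgraph, and let $x$ be the twin farther from the vertex $\Lft$ or $\Rgt$ that gives the pair its label. Break ties by a fixed rule, and call the other twin $x'$. A shortest open path from $x'$ to that vertex avoids $x$.

Now close $x$. The site $x'$ keeps its label, the cluster with the other label is unchanged, and no site gains a label. So exactly one split face remains, the one containing $x'$. This change multiplies the probability by $(1-s)/s$.

In the opposite case, we apply this operation to each of the two pairs separately. The two outputs have total probability $2\frac{1-s}s\P(\omega)$.

In the adjacent case, consider the face with near corners $x$ and $m$. It was split in $\omega$, so its center and far corner are closed. Once $x$ is closed, $m$ is its only open corner. The state of its center then affects neither $\mathcal C$ nor the label of any site. We output both states of this center, for a total probability of
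\[
    \frac{1-s}s\Bigl(1+\frac q{1-q}\Bigr)\P(\omega)=\frac{1-s}{s(1-q)}\,\P(\omega)\, .
\]

\smallskip
\noindent\emph{Step 2.} We recover $\omega$ from an output $\omega'$. Let $a$ and $b$ be the near corners of the unique split face of $\omega'$, with labels $\Lft$ and $\Rgt$ respectively. Name the remaining neighbors of $v$ so that the cyclic order is $a',a,b,b'$. If $v$ is on the boundary of the square, some of these sites are missing, and the corresponding possibilities below do not arise.

Since $x'\in\{a,b\}$, the output was produced in one of four ways:
\[
\begin{array}{c|c|c|c|l}
 & \text{case} & x & \text{label of $x$ in $\omega$} & \text{to recover $\omega$ from $\omega'$}\\
\hline
(1) & \text{opposite} & a' & \Lft & \text{open $a'$}\\
(2) & \text{opposite} & b' & \Rgt & \text{open $b'$}\\
(3) & \text{adjacent} & a' & \Rgt & \text{open $a'$, close the center between $a'$ and $a$}\\
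(4) & \text{adjacent} & b' & \Lft & \text{open $b'$, close the center between $b$ and $b'$}
\end{array}
\]
Each row determines $\omega$, so it suffices to show that no two rows apply to the same $\omega'$.

In row~(1) the site $b'$ is open in $\omega'$, while in rows~(2) and~(4) it is closed. In row~(2) the site $a'$ is open in $\omega'$, while in row~(3) it is closed. This excludes the pairs $\{1,2\}$, $\{1,4\}$, and $\{2,3\}$.

Suppose that rows~(1) and~(3) both apply. Every vertex that is open in the configuration recovered from row~(3) is open in the one recovered from row~(1). In the latter, $a'$ is then joined to both $\Lft$ and $\Rgt$, although $\mathcal C$ fails. This is impossible. The pair $\{2,4\}$ is excluded in the same way.

Finally, suppose that rows~(3) and~(4) both apply. Then $a'$ and $b'$ are both closed in $\omega'$. Row~(3) gives a path from $a'$ to $\Rgt$ that is open in $\omega'$ except at $a'$. Row~(4) gives such a path from $b'$ to $\Lft$. Let $A$ consist of $b'$ and the open cluster of $\Lft$ in $\omega'$, and let $B$ consist of $a'$ and the open cluster of $\Rgt$ in $\omega'$. These sets are disjoint and connected, and they avoid $v$. The sites $a',a,b,b'$ lie in $B,A,B,A$ respectively, which contradicts~(P).
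\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:differential}]
Since $\E N(v)=\P(N(v)=1)+2\P(N(v)=2)$, Lemma~\ref{lem:two-faces} gives
\[
    \P(N(v)\geq1)\geq\frac{1+\kappa(s,q)}{2+\kappa(s,q)}\,\E N(v)\, .
\]
The same bound holds for $N^*(v)$ with $\kappa(1-s,1-q)$ in place of $\kappa(s,q)$. For $q\leq1/2$,
\[
    \kappa(s,q)=\frac{1-s}{s(1-q)}\qquad\text{and}\qquad\kappa(1-s,1-q)=\frac{2s}{1-s}\, .
\]
Therefore
\[
    \P(N(v)\geq1)\geq\frac{1-sq}{1+s-2sq}\,\E N(v)\, ,
    \qquad
    \P(N^*(v)\geq1)\geq\frac{1+s}2\,\E N^*(v)\, .
\]
Insert these bounds into \eqref{eq:count-sites} and use \eqref{eq:count-centers}.
\end{proof}

\subsection{Integrating the inequality}\label{ssec:integrate}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
We first simplify $\Lambda$, and then give an explicit curve from $(1/2,1/2)$ to the axis $q=0$ along which $\Theta_n$ does not decrease.

\smallskip
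\noindent\emph{Step 1.} We show that, for $1/2\leq s\leq2/3$ and $0\leq q\leq1/2$,
\begin{equation}\label{eq:Lambda-lower}
    2\Lambda(s,q)\geq6+(1-2q)(12s-7)\, .
\end{equation}
Put $z\coloneqq1+s-2sq$, which is positive and affine in $q$. Since $z^2-(1-s)^2=4s(1-q)(1-sq)$, the first term of \eqref{eq:Lambda} equals
\[
    \frac1{2s(1-s)}\Bigl(z-\frac{(1-s)^2}z\Bigr)\, .
\]
This is concave in $z$, so $\Lambda(s,\cdot)$ is concave on $[0,1/2]$. Its values at the endpoints are
\[
    \Lambda(s,0)=\frac2{1-s^2}\, ,
    \qquad
    \Lambda(s,1/2)=1+\frac1{2s(1-s)}\geq3\, .
\]
The convex function $4/(1-s^2)$ lies above its tangent at $s=3/5$. Hence, for $s\leq2/3$,
\[
    \frac4{1-s^2}-(12s-1)\geq\frac1{20}-\frac9{32}\Bigl(s-\frac35\Bigr)>0\, .
\]
Concavity now gives $2\Lambda(s,q)\geq(1-2q)(12s-1)+12q$, which is \eqref{eq:Lambda-lower}.

\smallskip
\noindent\emph{Step 2.} Let
\[
    y(x)\coloneqq6x-3x^2+23x^3\, .
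\]
This polynomial is increasing, with $y(0)=0$ and $y(0.164)>1.004$. So there is $x_*\in(0,0.164)$ with $y(x_*)=1$. For $0\leq x\leq x_*$, set
\[
    s(x)\coloneqq\tfrac12+x\, ,\qquad q(x)\coloneqq\tfrac12\bigl(1-y(x)\bigr)\, .
\]
By \eqref{eq:Lambda-lower},
\[
    2\Lambda(s(x),q(x))-y'(x)
    \geq6+y(x)(12x-1)-y'(x)
    =x^2\bigl(6-59x+276x^2\bigr)\geq0\, ,
\]
where the last inequality holds because $59^2<4\cdot6\cdot276$. Proposition~\ref{prop:differential} then gives, for $0<x<x_*$,
\[
    \frac d{dx}\Theta_n(s(x),q(x))
    =\partial_s\Theta_n-\frac{y'(x)}2\,\partial_q\Theta_n
    \geq\Bigl(\Lambda-\frac{y'(x)}2\Bigr)\partial_q\Theta_n\geq0\, .
\]
Together with \eqref{eq:self-dual}, this shows that
\[
    \Theta_n(\tfrac12+x_*,0)\geq\tfrac12\qquad\text{for every }n\geq1\, .
\]

At $q=0$ the model is site percolation on $\Z^2$. If $s<p_c(\Z^2)$, the probability that the cluster of the origin reaches distance $n$ is at most $e^{-cn}$ for some $c>0$ \citep{Menshikov,AB}. In that case $\Theta_n(s,0)\leq(n+1)e^{-cn}\to0$. Hence $p_c(\Z^2)\leq\frac12+x_*<0.664$.
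\end{proof}

\section{High level sets}\label{sec:levels}

In both parts of Theorem~\ref{thm:levels} the mean is less than $d$. So the sandpile stabilizes by Lemma~\ref{lem:stabilize}, and \eqref{eq:supersolution} holds. We use nothing else about $u$.

\subsection{Large variance}

We need the following special case of \citet[Theorem~1.2]{BP}. Let $d\geq2$, $\theta>0$, and $K<\infty$. There are $a>0$ and an integer $T\geq1$, depending only on $d,\theta,K$, with the following property. Suppose that $(\xi(x))_{x\in\Z^d}$ are i.i.d.\ real variables with mean zero, variance one, and $\E e^{\theta|\xi(0)|}\leq K$. Define
\[
    w_0\equiv0\, ,\qquad w_{t+1}\coloneqq\Bigl(\frac\xi{2d}+Pw_t\Bigr)_+\, .
\]
Then $\{w_T>a\}$ percolates. Here $w_t$ is the divisible sandpile odometer for the masses $1+\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:levels}\textup{(i)}]
Take $\xi\coloneqq(\sigma-\rho)/\sqrt v$, and set $c\coloneqq a/(4T)$ and $v_0\coloneqq c^{-2}$. By \eqref{eq:supersolution}, the function $W\coloneqq u/\sqrt v$ satisfies
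\[
    W\geq0\, ,\qquad W\geq\frac\xi{2d}+PW-\delta\, ,
    \qquad\text{where}\quad\delta\coloneqq\frac{2d-1-\rho}{2d\sqrt v}\, .
\]
Our hypotheses give $0<\delta\leq v^{-1/2}+c\leq2c$.

We claim that $W\geq w_t-\delta t$ for every $t$. This is clear for $t=0$. If it holds at time $t$, then $W\geq\xi/(2d)+Pw_t-\delta(t+1)$. Since also $W\geq0\geq-\delta(t+1)$, it holds at time $t+1$. On the percolating set $\{w_T>a\}$ we therefore have $W>a-2cT=a/2\geq c$.
\end{proof}

\subsection{Large batches}

Let $d\geq3$, and let $\omega_d$ be the volume of the unit ball. The Green function $g$, normalized by $\Delta g=-\one_{\{0\}}$, satisfies
\[
    g(x)=\frac{1+o(1)}{d(d-2)\omega_d}\,|x|^{2-d}\qquad\text{as }|x|\to\infty\, ;
\]
see \citet[Theorem~4.3.1]{LL}.

\begin{proof}[Proof of Theorem~\ref{thm:levels}\textup{(ii)}]
Define $r$ by $(2d-1)\omega_dr^d=M$. Choose $\varepsilon>0$ so small that $(1-2\varepsilon)^d\rho>(2d-1)\eta_d$.

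\smallskip
\noindent\emph{Step 1.} We show that there is $c_0>0$ such that, for all large $M$,
\begin{equation}\label{eq:ball}
    \sigma(y)\geq M\quad\Longrightarrow\quad u\geq c_0r^2\ \text{ on }B(y,(1-\varepsilon)r)\, .
\end{equation}
By translation we may take $y=0$. Let
\[
    \psi(x)\coloneqq Mg(x)+\frac{2d-1}{2d}|x|^2\, .
\]
Then $\Delta\psi=2d-1-M\one_{\{0\}}$. The heights are nonnegative, so \eqref{eq:supersolution} shows that $u-\psi$ is superharmonic. Since $u\geq0$, the minimum principle gives
\begin{equation}\label{eq:barrier}
    u\geq\psi-\max_{\partial B(0,r)}\psi\qquad\text{on }B(0,r)\, .
\end{equation}
For each fixed $\alpha>0$, uniformly over $\alpha r\leq|x|\leq2r$,
\[
    \psi(x)=(2d-1)r^2\bigl(\varphi(|x|/r)+o(1)\bigr)\, ,
    \qquad
    \varphi(z)\coloneqq\frac{z^{2-d}}{d(d-2)}+\frac{z^2}{2d}\, .
\]
The function $\varphi$ is strictly decreasing on $(0,1]$. So \eqref{eq:barrier} gives the bound in \eqref{eq:ball} for $\alpha r\leq|x|<(1-\varepsilon)r$. For $|x|<\alpha r$, superharmonicity of $g$ gives
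\[
    \psi(x)\geq M\min_{\partial B(0,\alpha r)}g=(2d-1)r^2\Bigl(\frac{\alpha^{2-d}}{d(d-2)}+o(1)\Bigr)\, .
\]
Taking $\alpha$ so small that $\alpha^{2-d}/(d(d-2))>\varphi(1)+1$ completes the proof of \eqref{eq:ball}.

\smallskip
\noindent\emph{Step 2.} Realize $\sigma(y)/M$ as the number of points in $y+[0,1)^d$ of a Poisson process of intensity $\rho/M$ on $\R^d$. Place a Euclidean ball of radius $(1-2\varepsilon)r$ around each point. The intensity times the volume of a ball is
\[
    \frac{(1-2\varepsilon)^d\rho}{2d-1}>\eta_d\, ,
\]
so the union of the balls almost surely has an unbounded component.

The lattice points within distance $\sqrt d$ of this component contain an infinite nearest-neighbor connected set. Once $\varepsilon r>2\sqrt d$, each of these lattice points belongs to $B(y,(1-\varepsilon)r)$ for some $y$ with $\sigma(y)\geq M$. By \eqref{eq:ball}, the set $\{u\geq c_0r^2\}$ percolates. Since $r^2$ is a constant multiple of $M^{2/d}$, the theorem follows.
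\end{proof}

\end{document}
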